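\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\co{\colon\thinspace}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\Mm}{\mathbf{M}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Cat}{\mathcal{C}\mathrm{at}}
\newcommand{\sSet}{\mathcal{S}\mathrm{et}_\Delta}

\title{Existence and fibrancy for excellent model categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lurie's homotopy theory of enriched categories starts from an {\em excellent} model category, in which every monomorphism is a cofibration. We show that every presentably symmetric monoidal $\infty$-category has an excellent model. We then show that fibrancy of all objects cannot in general be added to this, even without a monoidal structure. In a combinatorial model category whose weak equivalences are stable under filtered colimits and whose objects are all fibrant and cofibrant, the higher Whitehead products in the space of points of any object vanish, and the components of its loop space are products of Eilenberg--Mac Lane spaces. No such model category presents spaces, spectra, or $(\infty,n)$-categories.
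\end{abstract}

Model structures on the category $\Cat_\Ss$ of $\Ss$-enriched categories are built from point-set hypotheses on $\Ss$, and these come in two kinds. Lurie works with bases in which every object is cofibrant \cite[\S A.3.2]{htt}. Berger and Moerdijk work with right proper bases, a principal case being that in which every object is fibrant \cite{bm}. We ask which homotopy theories have a base of the first kind, and which have a base of both kinds at once.

A model category with a closed symmetric monoidal structure is {\em excellent} \cite[A.3.2.16]{htt} if it satisfies five axioms.
\begin{itemize}
\item[(A1)] It is combinatorial.
\item[(A2)] Monomorphisms are cofibrations, and cofibrations are stable under products.
\item[(A3)] Weak equivalences are stable under filtered colimits.
\item[(A4)] The tensor product is a left Quillen bifunctor.
\item[(A5)] The invertibility hypothesis holds.
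\end{itemize}
Lawson proved that (A5) follows from the other four \cite[Theorem 1]{lawson}. Those four still exclude many standard examples: the usual monoidal model structures on spectra, for instance, have objects that are not cofibrant. We show that they exclude no presentable homotopy theory.

\begin{thm}\label{thm:exist}
Every presentably symmetric monoidal $\infty$-category is presented by an excellent model category. This can be taken to be a simplicial model structure on a category of simplicial presheaves, with the monomorphisms as cofibrations. Every symmetric monoidal left adjoint between presentably symmetric monoidal $\infty$-categories is presented by a symmetric monoidal left Quillen functor between models of this form.
\end{thm}

The closest earlier result, which we use, is the theorem of Nikolaus and Sagave that combinatorial symmetric monoidal models exist \cite{ns}. Sagave and Schwede showed that the tensor product can be made to preserve all weak equivalences \cite{ss}. Arakawa showed that models are unique up to zigzags of symmetric monoidal left Quillen equivalences \cite[Theorem A]{arakawa}. None of these results makes every object cofibrant. Combining Theorem~\ref{thm:exist} with Arakawa's, every combinatorial symmetric monoidal model category is connected by such a zigzag to an excellent one.

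Without the monoidal structure, every combinatorial model category is Quillen equivalent to one with all objects cofibrant \cite{dugger,cr}, and to one with all objects fibrant \cite{nikolaus,bh}. Our second theorem is an obstruction to having both.

\begin{thm}\label{thm:obstruct}
Let $\Ss$ be a combinatorial model category whose weak equivalences are stable under filtered colimits, and in which every object is both fibrant and cofibrant. Let $X$ and $Z$ be objects, let $* \to Z$ be a map from the terminal object, and let $F$ be the derived mapping space from $X$ to $Z$, based at $X \to * \to Z$.
\begin{itemize}
\item[(a)] The Whitehead products $\pi_m F \times \pi_n F \to \pi_{m+n-1} F$ vanish for $m \geq 1$ and $n \geq 2$. In particular, $\pi_1 F$ acts trivially on $\pi_n F$ for $n \geq 2$.
\item[(b)] The identity component of $\Omega F$ is weakly equivalent to a simplicial commutative monoid, and hence to a product of Eilenberg--Mac Lane spaces.
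\end{itemize}
\end{thm}

\begin{cor}\label{cor:none}
No such model category presents spaces, spectra, $n$-types for $n \geq 2$, bicategories, or $(\infty,n)$-categories for $n \geq 1$.
\end{cor}

If the homotopy theory of $\Ss$ is stable or cartesian closed, the theorem applies to every mapping space at every basepoint. Groupoids satisfy its hypotheses, so the products of $\pi_1$ with $\pi_1$ must be left out of (a). Chain complexes over a field satisfy them too, so higher homotopy groups can be nonzero. Simplicial sets satisfy every hypothesis but fibrancy, and algebraic Kan complexes \cite{nikolaus} every hypothesis but cofibrancy. Str{\o}m's model structure on topological spaces \cite{strom} has all objects fibrant and cofibrant, but is not combinatorial. We do not know whether the condition on filtered colimits, which is Lurie's (A3), can be removed.

The proofs are independent. For Theorem~\ref{thm:exist} we present a homotopy theory by right modules over an operad of compact objects. The tensor product of right modules has a classical explicit formula \cite{fresse}, from which one sees that it preserves monomorphisms.

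For Theorem~\ref{thm:obstruct}, we first show that cofibrancy of all objects forces certain epimorphisms out of a wedge to be cofibrations. This uses a free set argument, in the spirit of the link between cofibrant generation and stable independence found by Lieberman, Rosick\'y, and Vasey \cite{lrv}; the supports in it are modeled on the tame actions of \cite{ss}. We then use fibrancy, together with the existentially closed objects of model theory, to give concatenation of loops a strict unit. An Eckmann--Hilton argument finishes the proof. The best-known obstruction of this general kind is due to Lewis \cite{lewis}, but it concerns the unit of a symmetric monoidal structure.

Throughout, monoidal model categories have cofibrant units, monoidal functors are strong, and $\Mm_\infty$ is the underlying $\infty$-category of a model category $\Mm$. In a simplicial symmetric monoidal model category, the tensor product is required to be simplicial and compatible with tensors by simplicial sets.

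\section{Presheaves on operads}

Let $\cO$ be a small colored operad in simplicial sets. We write $\cO(x;c)$ for its space of operations from a finite list of colors $x = (x_1,\dots,x_n)$ to a color $c$. For $I \subset \{1,\dots,n\}$, we write $x_I$ for the corresponding sublist.

The {\em envelope} of $\cO$ is the simplicial category $\cC$ whose objects are the finite lists of colors, including the empty list, and whose mapping spaces are
\[
\cC(x,y) = \coprod_{\varphi\co \{1,\dots,n\} \to \{1,\dots,m\}} \ \prod_{j=1}^m \cO(x_{\varphi^{-1}(j)}; y_j).
\]
It is symmetric monoidal under concatenation $(y,z) \mapsto yz$. An $\cO$-algebra in a simplicial symmetric monoidal category $\Mm$ determines a symmetric monoidal simplicial functor $T\co \cC \to \Mm$.

Let $\Pp$ be the category of simplicial functors $\cC^{op} \to \sSet$. Day convolution makes it closed symmetric monoidal, with unit represented by the empty list.

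\begin{lem}\label{lem:formula}
For each list $x$ of length $n$ there is an isomorphism, natural in $A$ and $B$,
\[
(A \otimes B)(x) \cong \coprod_{I \sqcup J = \{1,\dots,n\}} A(x_I) \times B(x_J).
\]
\end{lem}

\begin{proof}
The definition of $\cC$ gives $\cC(x,yz) \cong \coprod \cC(x_I,y) \times \cC(x_J,z)$, naturally in $y$ and $z$. Substitute this into the coend
\[
(A \otimes B)(x) = \int^{y,z} \cC(x,yz) \times A(y) \times B(z)
\]
and apply the co-Yoneda lemma in each variable.
\end{proof}

In particular, $\otimes$ preserves monomorphisms and objectwise weak equivalences in each variable.

The category $\Pp$ has projective and injective model structures \cite[A.3.3.2]{htt}. Both are combinatorial, simplicial, and left proper, and have the objectwise weak equivalences. The injective cofibrations are the monomorphisms, and they include the projective cofibrations. The left Bousfield localizations of the two structures at a set of maps therefore exist \cite[A.3.7.3]{htt}, and they have the same class $W$ of weak equivalences. We denote them by $\Pp^W_{proj}$ and $\Pp^W_{inj}$.

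\begin{prop}\label{prop:excellent}
Suppose that $W$ is stable under tensoring with any object. Then $\Pp^W_{proj}$ and $\Pp^W_{inj}$ are symmetric monoidal model categories, and $\Pp^W_{inj}$ is excellent.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:formula}, the value at $x$ of a pushout-product of monomorphisms is a coproduct of pushout-products of monomorphisms of simplicial sets. It is therefore a monomorphism. The generating projective cofibrations are the maps $K \times \cC(-,x) \to L \times \cC(-,x)$ with $K \to L$ a monomorphism, and a pushout-product of two of these has the same form. Thus both classes of cofibrations are stable under pushout-products. The unit is representable, so it is cofibrant in both structures.

Let $f\co A \to B$ and $g\co C \to D$ be monomorphisms with $f \in W$. Then $f \otimes C$ is an acyclic cofibration in $\Pp^W_{inj}$, and so is its pushout
\[
A \otimes D \to (A \otimes D) \amalg_{A \otimes C} (B \otimes C).
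\]
Since $f \otimes D$ lies in $W$, so does the pushout-product of $f$ and $g$. This proves (A4) for both structures.

For $\Pp^W_{inj}$, axiom (A1) holds by construction. Axiom (A2) holds because monomorphisms are stable under products, both cartesian and monoidal. Filtered colimits of simplicial sets are homotopy colimits, so the same is true in $\Pp$; as $W$ is stable under homotopy colimits, we obtain (A3). Finally, \cite[Theorem 1]{lawson} says that a combinatorial monoidal model category satisfying (A3), with all objects cofibrant, satisfies (A5).
\end{proof}

\section{Excellent models}

Let $\Mm$ be a simplicial combinatorial symmetric monoidal model category. Choose a regular cardinal $\kappa$ such that $\Mm_\infty$ is $\kappa$-accessible and its $\kappa$-compact objects are closed under finite tensor products, including the empty one. There are arbitrarily large such $\kappa$.

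\begin{defn}
A {\em presentation} of $\Mm$ is an operad $\cO$ with an algebra $T\co \cC \to \Mm$ satisfying two conditions.
\begin{itemize}
\item For each color $c$, the object $Tc$ is cofibrant, and is $\kappa$-compact in $\Mm_\infty$.
\item Each $\kappa$-compact object of $\Mm_\infty$ is equivalent to $Tc$ for some color $c$ such that $Tc$ is fibrant and $\cO(x;c) \to \Map(Tx,Tc)$ is an isomorphism for all $x$.
\end{itemize}
\end{defn}

Presentations exist. Choose a set $G$ of fibrant and cofibrant representatives for the $\kappa$-compact objects, and take the endomorphism operad with colors $G$ and
\[
\cO(x;c) = \Map(x_1 \otimes \dots \otimes x_n, c).
\]

\begin{prop}\label{prop:zigzag}
For any presentation of $\Mm$, there is a class $W$ as in Proposition~\ref{prop:excellent} for which
\[
\Mm \xleftarrow{\ T_!\ } \Pp^W_{proj} \xrightarrow{\ id\ } \Pp^W_{inj}
\]
are symmetric monoidal left Quillen equivalences.
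\end{prop}

\begin{proof}
The simplicial left Kan extension $T_!\co \Pp \to \Mm$ is symmetric monoidal by the universal property of Day convolution \cite{ik}. Its right adjoint is $T^*Z = \Map(T(-),Z)$. Each $Tx$ is cofibrant, so this is a Quillen adjunction for the projective structure. Let $L\co \Pp_\infty \rightleftarrows \Mm_\infty : R$ be the derived adjunction.

We claim that the counit $LR \to id$ is an equivalence. Colimits in $\Pp_\infty$ are computed objectwise and each $Tx$ is $\kappa$-compact, so $R$ preserves $\kappa$-filtered colimits, and therefore so does $LR$. It is then enough to check the counit at $Tc$, for $c$ as in the second condition on a presentation. There $T^*Tc$ is the representable functor $\cC(-,c)$. This is projectively cofibrant, and the counit $T_! \cC(-,c) \to Tc$ is an isomorphism. The claim follows.

Thus $L$ is a localization between presentable $\infty$-categories. The maps that it inverts are the local equivalences for a set of maps \cite[5.5.4.15, 5.5.4.16]{htt}. Let $W$ be the corresponding class in $\Pp$. A map between projectively cofibrant objects lies in $W$ exactly when $T_!$ takes it to a weak equivalence. The functor $T_!$ is therefore left Quillen on $\Pp^W_{proj}$ \cite[3.3.20]{hirschhorn}, and it is a Quillen equivalence by the claim. The identity functor is a left Quillen equivalence because the two structures have the same weak equivalences.

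It remains to show that $f \otimes A \in W$ when $f \in W$. Since $\otimes$ preserves objectwise equivalences, we may assume that $A$ and the source and target of $f$ are projectively cofibrant. Then $T_!(f \otimes A) \cong T_! f \otimes T_! A$ is the tensor product of a cofibrant object with a weak equivalence between cofibrant objects, so it is a weak equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
By \cite[Theorem 1.1]{ns}, every presentably symmetric monoidal $\infty$-category is equivalent to $\Mm_\infty$ for some simplicial combinatorial symmetric monoidal model category $\Mm$. Propositions~\ref{prop:excellent} and~\ref{prop:zigzag} then give an excellent model.

By \cite[Theorem 2.8]{ns}, a symmetric monoidal left adjoint is presented by a simplicial symmetric monoidal left Quillen functor $\Phi\co \Mm \to \Mm'$ between such model categories. Choose $\kappa$ to be suitable for both, and so that the derived functor of $\Phi$ preserves $\kappa$-compact objects. Choose sets $G$ and $G'$ of representatives as above, and let $(\cO,T)$ be the presentation of $\Mm$ with colors $G$.

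We define a presentation $(\cO',T')$ of $\Mm'$ with colors $G \sqcup G'$. Put $T'c = \Phi c$ for $c \in G$ and $T'c = c$ for $c \in G'$. For $c \in G'$, put $\cO'(x;c) = \Map(T'x,c)$. For $c \in G$, put $\cO'(x;c) = \cO(x;c)$ if all entries of $x$ lie in $G$, and $\cO'(x;c) = \emptyset$ otherwise. Composition is induced by composition in $\Mm$ and $\Mm'$ and by $\Phi$.

The inclusion of envelopes $j\co \cC \to \cC'$ is symmetric monoidal and fully faithful, and any object with a map to an object of $\cC$ lies in $\cC$. The symmetric monoidal functor $j_!$ is therefore extension by the empty simplicial set. It preserves monomorphisms, projective cofibrations, and objectwise equivalences. Since $T'_! j_! \cong \Phi T_!$, it also takes $W$ into $W'$. Hence $j_!$ is a left Quillen functor between the excellent models, and it presents the derived functor of $\Phi$.
\end{proof}

When $\Mm$ is pointed, the same argument works with pointed simplicial sets, using wedges and smash products in the envelope and in Lemma~\ref{lem:formula}. Starting from symmetric spectra, it gives a pointed excellent model of spectra.

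Theorem~\ref{thm:exist} makes Lurie's theory available over every presentably symmetric monoidal $\infty$-category $\cV$. If $\Ss$ is an excellent model of $\cV$, then $\Cat_\Ss$ is a left proper combinatorial model category whose fibrant objects are the categories with fibrant mapping objects \cite[A.3.2.4, A.3.2.24]{htt}. It presents the $\infty$-category of $\cV$-enriched $\infty$-categories \cite{haugseng}. The latter is again presentably symmetric monoidal \cite{gh}, so it has an excellent model in turn, and the construction can be iterated.

\section{Cofibrant objects}

We now turn to Theorem~\ref{thm:obstruct}. A {\em pointed object} is an object with a map from the terminal object $*$. The wedge $A \vee B = A \amalg_* B$ of two pointed objects has projections $p_1$ and $p_2$ to $A$ and $B$, and these define the canonical map $A \vee B \to A \times B$.

\begin{prop}\label{prop:wedge}
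Let $\Ss$ be a combinatorial model category in which every object is cofibrant. Let $A$ and $B$ be pointed objects, and let
\[
A \vee B \xrightarrow{\ e\ } E \xrightarrow{\ q\ } A \times B
\]
be any factorization of the canonical map. Then $* \to A$ and $e$ are cofibrations.
\end{prop}

We will glue many copies of $A$, $B$, and $E$ into one object, use the cofibrancy of that object, and then find one copy of $E$ on which the other copies have no effect.

Fix a regular cardinal $\kappa$ such that $\Ss$ is locally $\kappa$-presentable, and such that $A$, $B$, and the sources and targets of the generating cofibrations are $\kappa$-presentable. Let $\Lambda = I \sqcup J$, where $|I| = \kappa$ and $|J| = \kappa^+$. Call a subset of $\Lambda$ {\em small} if it has fewer than $\kappa$ elements.

\begin{defn}
A {\em $\Lambda$-object} is an object $N$ of $\Ss$ with endomorphisms $\pi_U$, for $U \subset \Lambda$, such that $\pi_\Lambda = id$ and $\pi_U \pi_V = \pi_{U \cap V}$. We write $N_U \subset N$ for the retract defined by the idempotent $\pi_U$. We call $N$ {\em tame} if it is the colimit of the $N_U$ with $U$ small.
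\end{defn}

The $\Lambda$-objects form a category of diagrams in $\Ss$. The functors $N \mapsto N_U$ preserve colimits, so tame objects are closed under colimits. The small subsets form a $\kappa$-filtered poset, so a map from a $\kappa$-presentable object to a tame object $N$ factors through $N_U$ for some small $U$.

For $i \in I$ and $j \in J$, let $N^{ij}$ be the square formed by $N_\emptyset$, $N_{\{i\}}$, $N_{\{j\}}$, and $N_{\{i,j\}}$.

\begin{lem}\label{lem:resolve}
For every tame $N$ there is a map of tame $\Lambda$-objects $p\co Q \to N$ which is an acyclic fibration in $\Ss$, and such that every square $Q^{ij}$ is projectively cofibrant.
\end{lem}

\begin{proof}
For $K \in \Ss$ and $U$ small, let $K[U]$ be the coproduct of copies of $K$ indexed by the subsets $w \subset U$. Let $\pi_V$ carry the copy indexed by $w$ to the copy indexed by $w \cap V$. Then $K[U]_V = K[U \cap V]$, so $K[U]$ is tame. Maps of $\Lambda$-objects $K[U] \to N$ correspond to maps $K \to N_U$.

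Apply the small object argument to $\emptyset \to N$, using the maps $K[U] \to L[U]$ with $U$ small and $K \to L$ a generating cofibration. We obtain $p\co Q \to N$, where $Q$ is a cell complex and hence tame. Each $Q_U \to N_U$ with $U$ small is an acyclic fibration. Any lifting problem for $p$ against a generating cofibration factors through one of these, so $p$ is an acyclic fibration.

The functor $(-)^{ij}$ preserves colimits. It takes $K[U] \to L[U]$ to the coproduct, over $w \subset U \cap \{i,j\}$, of the maps of squares freely generated by $K \to L$ at the vertex $w$. This is a projective cofibration, and so $Q^{ij}$ is projectively cofibrant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wedge}]
Consider the poset of subsets $w \subset \Lambda$ with at most one element in $I$ and at most one in $J$. Define a diagram $D$ on it by
\[
D_\emptyset = *, \qquad D_{\{i\}} = A, \qquad D_{\{j\}} = B, \qquad D_{\{i,j\}} = E,
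\]
using the basepoints and $e$. For $w' \subset w$ there is also a projection $D_w \to D_{w'}$, given by an identity, a component of $q$, or the map to $*$. Because $qe$ is the canonical map, for any $w', w'' \subset w$ the composites
\[
D_{w'} \to D_w \to D_{w''} \quad\text{and}\quad D_{w'} \to D_{w' \cap w''} \to D_{w''}
\]
agree. The projections $D_w \to D_{w \cap U}$ therefore define endomorphisms $\pi_U$ of $N = \colim D$, making it a $\Lambda$-object with $N_U = \colim_{w \subset U} D_w$. It is tame, and each $N^{ij}$ is the square formed by $*$, $A$, $B$, and $E$.

Choose $p\co Q \to N$ as in Lemma~\ref{lem:resolve}. Since $N$ is cofibrant, $p$ has a section $s$ in $\Ss$, which need not commute with the $\pi_U$. For each $i \in I$, choose a small $U_i$ such that $s$ carries $N_{\{i\}}$ into $Q_{U_i}$. For each $j \in J$, choose a small $V_j$ such that $s$ carries $N_{\{j\}}$ into $Q_{V_j}$. The union of all the $U_i$ has at most $\kappa$ elements, so we can fix $j \in J$ outside it. We can then fix $i \in I$ outside $V_j$.

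The map $\sigma = \pi_{\{i,j\}} s\co N_{\{i,j\}} \to Q_{\{i,j\}}$ is a section of $p$. It carries $N_{\{i\}}$ into $Q_{U_i \cap \{i,j\}} \subset Q_{\{i\}}$, and likewise $N_{\{j\}}$ into $Q_{\{j\}}$. Its restriction to $N_\emptyset$ is then fixed by both $\pi_{\{i\}}$ and $\pi_{\{j\}}$, so it lands in $Q_\emptyset$. Thus $\sigma$ exhibits the square $N^{ij}$ as a retract of $Q^{ij}$.

It follows that $N^{ij}$ is projectively cofibrant. Its latching maps are therefore cofibrations, and these include $* \to A$ and $e$.
\end{proof}

\section{Fibrant objects}

In this section $\Ss$ satisfies the hypotheses of Theorem~\ref{thm:obstruct}, and we work in the model category $\Ss_*$ of pointed objects. It is locally presentable, its weak equivalences are stable under filtered colimits, and all of its objects are fibrant. By Proposition~\ref{prop:wedge}, all of its objects are also cofibrant.

Fix a pointed object $Z$ and a Reedy fibrant simplicial resolution $Z_\bullet$ of it. The Kan complex $H(A) = \Hom(A,Z_\bullet)$, based at the zero map, is the derived space of pointed maps from $A$ to $Z$. The functor $H$ takes colimits to limits and cofibrations to Kan fibrations \cite[\S 5.4]{hovey}. Call a simplex $a\co A \to Z_n$ {\em null} if it lies in the component of the basepoint. We write $[a,b]$ for the map out of a wedge with components $a$ and $b$.

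\begin{lem}\label{lem:agree}
Let $a\co A \to Z_n$, $b\co B \to Z_n$, and $c\co C \to Z_n$ be pointed maps.
\begin{itemize}
\item[(i)] If $u,v\co K \to A \vee B$ have the same projections to $A$ and to $B$, and at least one of $a$ and $b$ is null, then $[a,b]u = [a,b]v$.
\item[(ii)] If $u,v\co K \to A \vee B \vee C$ have the same three projections, and $a$, $b$, and $c$ are null, then $[a,b,c]u = [a,b,c]v$.
\end{itemize}
\end{lem}

\begin{proof}
Let $e\co A \vee B \to E$ be the coequalizer of the kernel pair of $A \vee B \to A \times B$. It is an epimorphism, and by Proposition~\ref{prop:wedge} it is a cofibration. Hence $H(E) \to H(A) \times H(B)$ is an injective Kan fibration, and so it is the inclusion of a union of components.

Its image contains all pairs $(a,0)$ and $(0,b)$, because $p_1$ and $p_2$ factor through $e$. It therefore contains $(a,b)$ whenever $a$ or $b$ is null. For such a pair we have $[a,b] = de$ for some $d\co E \to Z_n$. In the situation of (i) we have $eu = ev$, which proves (i).

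In the situation of (ii), the maps $(e \vee C)u$ and $(e \vee C)v$ have the same projections to $E$ and to $C$. Apply (i) to these maps and to $[d,c]$.
\end{proof}

Now fix a regular cardinal $\kappa$ such that $\Ss_*$ is locally $\kappa$-presentable.

\begin{defn}
A {\em problem} on $Y$ is a pair of maps $x\co K \to Y$ and $k\co K \to K'$, with $K$ and $K'$ both $\kappa$-presentable. A map $w\co Y \to Y'$ {\em solves} the problem if $wx$ extends along $k$. We call $Y$ {\em closed} if every problem on $Y$ that is solved by some weak equivalence is solved by the identity.
\end{defn}

\begin{lem}\label{lem:closed}
Every object of $\Ss_*$ has a weak equivalence to a closed object.
\end{lem}

\begin{proof}
Weak equivalences are stable under filtered colimits, and hence under transfinite composition, by comparison with a constant diagram.

Up to isomorphism there is only a set of problems on an object $Y$. Well-order it, and build a continuous chain starting at $Y$ with one step for each problem. If some weak equivalence out of the current object solves the image of that problem, use one as the next map; otherwise use the identity. The colimit gives a weak equivalence $Y \to Y^+$.

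Iterate this to obtain a continuous chain $(Y_\alpha)_{\alpha < \kappa}$ with $Y_0 = Y$ and $Y_{\alpha+1} = Y_\alpha^+$, and let $Y_\kappa$ be its colimit. Any problem on $Y_\kappa$ comes from a problem on some $Y_\alpha$. Suppose that a weak equivalence $Y_\kappa \to Y'$ solves it. At the step where that problem was considered, the map from the current object to $Y'$ was a weak equivalence solving it. It was therefore solved at that step, and it remains solved in $Y_\kappa$.
\end{proof}

For $x\co K \to Y$, a {\em splitting} of $x$ is a map $u\co K \to Y \vee Y$ with $p_1 u = p_2 u = x$.

\begin{lem}\label{lem:split}
Let $Y$ be closed, and suppose there is a map $\mu\co Y \to Y \vee Y$ such that $l = p_1 \mu$ and $r = p_2 \mu$ are weak equivalences. Then every map $x\co K \to Y$ with $K$ $\kappa$-presentable has a splitting.
\end{lem}

\begin{proof}
The object $Y \vee Y$ is the $\kappa$-filtered colimit of the objects $K' \vee K'$, taken over the maps $y\co K' \to Y$ with $K'$ $\kappa$-presentable. We can therefore write $\mu x = (y \vee y) u_0$ for some such $y$ and some $u_0\co K \to K' \vee K'$.

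Then $lx = y p_1 u_0$, so the weak equivalence $l$ solves the problem $(x, p_1 u_0)$. As $Y$ is closed, there is a map $y_1\co K' \to Y$ with $x = y_1 p_1 u_0$. In the same way, $r$ gives a map $y_2$ with $x = y_2 p_2 u_0$. The map $(y_1 \vee y_2) u_0$ is a splitting of $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruct}]
Regard $Z$ as a pointed object, and put $X_+ = X \amalg *$, so that $F \simeq H(X_+)$. By Lemma~\ref{lem:closed}, there is a closed object $Y$ weakly equivalent to the suspension $\Sigma X_+$. Since $Y$ is cofibrant and $Y \vee Y$ is fibrant, the pinch map is represented by a map $\mu\co Y \to Y \vee Y$. Its projections $l$ and $r$ are homotopic to the identity. The Kan complex $G = H(Y)$ is a model for $\Omega F$, with loop multiplication $m(a,b) = [a,b]\mu$ \cite[\S 6.1]{hovey}. Let $G^0$ be its null component.

Let $a,b\co Y \to Z_n$ be simplices of $G$, at least one of them null. For each $x\co K \to Y$ with $K$ $\kappa$-presentable, choose a splitting $u$ by Lemma~\ref{lem:split}. By Lemma~\ref{lem:agree}(i), the map $[a,b]u$ does not depend on this choice. It is natural in $x$, because $uk$ is a splitting of $xk$. As $Y$ is the colimit of these objects $K$, there is a unique map $a + b\co Y \to Z_n$ such that
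\[
(a+b)x = [a,b]u
\]
for every such $x$ and every splitting $u$ of it.

This construction commutes with the simplicial operators, so it defines maps $G \times G^0 \to G$ and $G^0 \times G \to G$. We have $a + 0 = a$, since $[a,0]u = a p_1 u = ax$. We have $a + b = b + a$, since exchanging the two summands of $Y \vee Y$ takes splittings to splittings. The sum of null simplices is null, since $G^0 \times G^0$ is connected.

For associativity, let $a$, $b$, and $c$ be null. Write a splitting of $x$ as $(y \vee y)u_0$, where $y\co K' \to Y$ has $\kappa$-presentable source, and choose a splitting $v$ of $y$. Then
\begin{align*}
((a+b)+c)x &= [a,b,c](v \vee y)u_0,\\
(a+(b+c))x &= [a,b,c](y \vee v)u_0.
\end{align*}
All three projections of $(v \vee y)u_0$ and of $(y \vee v)u_0$ are equal to $x$. The two expressions therefore agree by Lemma~\ref{lem:agree}(ii). Thus $G^0$ is a connected simplicial commutative monoid. Such a monoid is weakly equivalent to a product of Eilenberg--Mac Lane spaces \cite[4K.7]{hatcher}, and this proves (b).

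Next we compare the sum with loop multiplication. If $u$ is a splitting of $x$, then $\mu x$ and $(l \vee r)u$ both have projections $lx$ and $rx$. Lemma~\ref{lem:agree}(i) gives
\[
m(a,b) = al + br
\]
whenever $a$ or $b$ is null. Precomposition with $l$, and with $r$, is based homotopic to the identity of $G$. As based maps $G \times G^0 \to G$, we therefore have
\[
m(a,b) \simeq a + b = b + a \simeq m(b,a).
\]
The commutator map $G \times G^0 \to G$ is thus based nullhomotopic.

The quotient map $S^p \times S^q \to S^p \wedge S^q$ induces an injection on based homotopy classes of maps to a loop space. Hence the Samelson products $\pi_p G \times \pi_q G \to \pi_{p+q} G$ vanish for $p \geq 0$ and $q \geq 1$. Up to sign, these are the Whitehead products of $F$ \cite[Chapter X]{whitehead}, and this proves (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:none}]
In each of the listed homotopy theories other than spectra, every $2$-type occurs as the space of maps from the terminal object to some object $Z$. Since $*$ is cofibrant and $Z$ is fibrant, a basepoint of this space is represented by a map $* \to Z$. The $2$-type of $\mathbb{RP}^2$, in which $\pi_1$ acts nontrivially on $\pi_2$, then contradicts Theorem~\ref{thm:obstruct}(a).

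For spectra, let $X$ be the sphere spectrum $\mathbb{S}$ and let $Z = \Sigma^3 \mathbb{S}$. Then $\Omega F \simeq \Omega^\infty \Sigma^2 \mathbb{S}$. Composition with the Hopf map is a nonzero map from $\pi_2$ to $\pi_3$ of this space, but it is zero for any product of Eilenberg--Mac Lane spaces. This contradicts Theorem~\ref{thm:obstruct}(b).
\end{proof}

\end{document}
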